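\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem*{Thmx}{Theorem}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\w}{\omega}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\Ll}{\mathbf{L}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HwQ}{H^1_{at}(\mathcal{A}_{\w,\qq})}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[A short proof of an atomic decomposition]{A short proof of an atomic decomposition\\ for Hardy spaces of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

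\begin{document}

\begin{abstract}
Consider $\Ll=-\Delta+V+W$ on $\Rd$, $d\geq 3$, where $V\geq0$ has a bounded Newtonian potential and $W\geq0$ is adapted to a family of cubes. Preisner proved that the maximal Hardy space $H^1(\Ll)$ is described by local atoms whose cancellation is taken against a bounded solution of $\Delta\w=V\w$. We give a short proof of this theorem under the same assumptions. One inclusion comes from testing the heat equation against $\w$ times a bump function. The other comes from a contraction estimate in $L^1(\w\,dx)$. No regularity of heat kernels is needed, and the only result on Hardy spaces that we use is Goldberg's classical decomposition of $h^1(\Rd)$.
\end{abstract}

\maketitle

\section{Background and statement of results}

\subsection{Introduction}
Let $d\geq3$. A \emph{potential} is a non-negative function $U\in L^1_{loc}(\Rd)$. We write $\Ll^U=-\Delta+U$ for the self-adjoint operator of the form $\int(|\nabla v|^2+U|v|^2)$, whose domain is $\{v\in L^2:\nabla v,\sqrt U v\in L^2\}$. Let $P_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $X_s$ be the Brownian motion with these transition densities. The semigroup $\Kk^U_t=\exp(-t\Ll^U)$ is given by the Feynman--Kac formula (see \cite{Simon}):
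\begin{equation}\label{FK}
K^U_t(x,y)=P_t(x-y)\,\EE^t_{x,y}\,e^{-\int_0^tU(X_s)\,ds},\qquad
\Kk^U_t\one(x)=\EE_x\,e^{-\int_0^tU(X_s)\,ds}.
\end{equation}
Here $\EE^t_{x,y}$ refers to the bridge from $x$ to $y$ in time $t$. The kernel is symmetric, decreases when $U$ increases, and satisfies
\begin{equation}\label{gauss}
0\leq K^U_t(x,y)\leq P_t(x-y).
\end{equation}
The Hardy space $H^1(\Ll^U)$ consists of those $f\in L^1(\Rd)$ for which
\[
\norm{f}_{H^1(\Ll^U)}=\norm{\Mm^Uf}_1<\infty,\qquad\text{where}\quad \Mm^Uf=\sup_{t>0}\abs{\Kk^U_tf}.
\]

For a subset $\mathcal A$ of the unit ball of $L^1(\Rd)$, the space $H^1_{at}(\mathcal A)$ consists of the sums $f=\sum_j\lambda_ja_j$ with $a_j\in\mathcal A$ and $\sum_j|\lambda_j|<\infty$. The norm of $f$ is the infimum of $\sum_j|\lambda_j|$. Cubes have sides parallel to the axes, and $c_Q$, $r_Q$, $d_Q$ denote the center, half the side, and the diameter of $Q$. Supports of integrable functions are understood up to null sets.

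For $U=0$ the space $H^1(\Ll^U)$ is atomic by the theorem of Coifman \cite{Coifman} and Latter \cite{Latter}. For general $U$, Hofmann et al.\ \cite{HLMMY} obtained atoms that lie in the range of $\Ll^U$. Atoms defined only by support, size and cancellation are available for particular classes of potentials. Two such classes, both studied by Dziuba\'nski and Zienkiewicz, are relevant here.

\subsection{The space $H^1(\Ll^V)$}
Let $V$ be a potential such that
\begin{equation}\tag{S}\label{S}
\sup_{x\in\Rd}\int_\Rd|x-y|^{2-d}V(y)\,dy<\infty,
\end{equation}
and put $\w=\lim_{t\to\infty}\Kk^V_t\one$. Then, for some $c>0$,
\begin{gather}
c\leq\w\leq1,\qquad \Kk^V_t\w=\w,\qquad \Delta\w=V\w\ \text{ as distributions},\label{omega}\\
K^V_t(x,y)\geq c\,t^{-d/2}\qquad(|x-y|\leq2\sqrt t).\label{lower}
\end{gather}
These facts are known (see \cite{DZ13,Semenov}). Their short proofs are recalled in the Appendix.

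An \emph{$\w$-atom} associated with a cube $R$ is a function $a$ with
\[
\operatorname{supp}a\subseteq R,\qquad\norm a_\infty\leq|R|^{-1},\qquad\int a\,\w=0.
\]
If $\mathcal A_\w$ is the set of all $\w$-atoms, then by \cite{DZ13}
\begin{equation}\label{DZ}
H^1(\Ll^V)=H^1_{at}(\mathcal A_\w),
\end{equation}
with equivalent norms. We shall not use this theorem.

\subsection{The space $H^1(\Ll^W)$}
Fix $\theta>0$, and let $Q^*$ be the dilate of $Q$ about its center by the factor $1+\theta$. A family of cubes $\qq$ satisfies (G) if the closures of the cubes cover $\Rd$, distinct cubes intersect in null sets, and $d_{Q_1}\leq Cd_{Q_2}$ whenever $Q_1^{****}\cap Q_2^{****}\neq\emptyset$. By comparing volumes one sees that the cubes $Q^{****}$ then have bounded overlap.

For a potential $W$ put $W_Q=W\chi_{Q^{***}}$. We consider the following conditions, in which $\varepsilon,\delta>0$ are fixed and $Q$ runs over $\qq$:
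\begin{align}
&\sup_{y\in Q^{**}}\int_\Rd K^W_{2^nd_Q^2}(x,y)\,dx\leq Cn^{-1-\varepsilon}&&(n=1,2,\dots),\tag{D}\label{D}\\
&\int_0^{2t}P_s*W_Q(x)\,ds\leq C\,(t/d_Q^2)^\delta&&(x\in\Rd,\ 0<t\leq d_Q^2).\tag{K}\label{K}
\end{align}
Decreasing $\delta$ weakens \eqref{K}, so we may assume that $\delta\leq1/2$. Under these conditions it was shown in \cite{DZ04} that the atoms of $H^1(\Ll^W)$ are the classical atoms located in the cubes $Q^{**}$, together with the functions $|Q|^{-1}\chi_Q$. This result will not be used either.

\subsection{Main result}
Let $\mathcal A_{\w,\qq}$ be the set of \emph{$(\w,\qq)$-atoms}. These are
\begin{itemize}
\item the $\w$-atoms associated with cubes $R\subseteq Q^{**}$, where $Q\in\qq$;
\item the functions $|Q|^{-1}\chi_Q$, where $Q\in\qq$.
\end{itemize}
Our purpose is to give a simple proof of the main theorem of \cite{P}.

\begin{Sthm}[Preisner]\label{main}
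Let $d\geq3$. Suppose that \eqref{S} holds for $V$, and that {\rm(G)}, \eqref{D}, \eqref{K} hold for $W$ and $\qq$. Then $H^1(\Ll^{V+W})=\HwQ$ and
\[
C^{-1}\norm f_{H^1(\Ll^{V+W})}\leq\norm f_{\HwQ}\leq C\norm f_{H^1(\Ll^{V+W})}.
\]
\end{Sthm}

The proof in \cite{P} is a reduction to \eqref{DZ}. It goes through a local version of \eqref{DZ}, four localization and perturbation lemmas adapted from \cite{DZ04}, and almost everywhere convergence of the semigroup. The theorem \eqref{DZ} is itself substantial. Its later proofs, given in more general settings, combine the Doob transform and a H\"older estimate for $K^V_t(x,y)/\w(y)$ with either Uchiyama's maximal theorem \cite{DP} or the square function theory of Hardy spaces of operators \cite{PSY}. A shorter localization scheme appears in \cite{KPP}. It treats atoms with the classical cancellation, and is applied there to Schr\"odinger operators under a stronger form of \eqref{D}.

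The present proof needs neither \eqref{DZ} nor the tools behind it. It starts from the identity
\[
\Ll^{V+W}(\w\psi)=W\w\psi-\w\Delta\psi-2\nabla\w\cdot\nabla\psi,
\]
in which $V$ does not appear on the right. Testing the heat equation against $\w\psi$, we bound the \emph{classical} local maximal function of $\w f$ pointwise by a Hardy--Littlewood maximal function of $\Mm^{V+W}f$. The partition of unity is a factor of $\psi$, so there are no commutators or distant cubes to estimate. For the converse we only have to sum the $L^1$ norms of $\Kk^{V+W}_ta$ over dyadic times, and their decay follows directly from \eqref{lower}, \eqref{K} and \eqref{D}.

The individual devices are classical. The absorption with an exponent $p<1$ in Lemma~\ref{average} follows the treatment of mean value inequalities and Peetre-type maximal functions in \cite{FS,ST}; see \cite{SY} for related results on semigroups. Lemma~\ref{product}(a) is Caccioppoli's inequality. Lemma~\ref{decay} uses Doeblin's minorization argument (see \cite{MT}), and is an $L^1$ substitute for the oscillation estimates of \cite{DZ13,DP}. Reflection of atoms is familiar from Hardy spaces on domains \cite{CKS}. The partition of unity and the use of \eqref{D} at large times come from \cite{DZ04,P}.

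Section~\ref{sec2} puts Goldberg's theorem in the form we need. Section~\ref{sec3} contains three lemmas, from which Theorem~\ref{main} is deduced in Section~\ref{sec4}. From now on $\Ll$, $\Kk_t$, $\Mm$ without a superscript refer to $V+W$. The constants $C,c>0$ depend only on $d$ and on the constants in the assumptions.

\section{Local Hardy spaces}\label{sec2}

Fix $0\leq\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$. Put $\varphi_r(x)=r^{-d}\varphi(x/r)$ and
\[
\norm g_{h^1_\tau}=\Big\|\sup_{0<r<\tau}|\varphi_r*g|\Big\|_1 .
\]
The following theorem is proved in \cite{Goldberg} for $\tau=1$. The general case follows by dilation.

\begin{Thmx}[Goldberg]
If $g\in L^1(\Rd)$ and $\norm g_{h^1_\tau}<\infty$, then $g=\sum_j\lambda_jb_j$ with $\sum_j|\lambda_j|\leq C\norm g_{h^1_\tau}$. Each $b_j$ is supported in a cube $R_j$, satisfies $\norm{b_j}_\infty\leq|R_j|^{-1}$, and has integral zero if the side of $R_j$ is less than $\tau$. The constant $C$ is independent of $\tau$.
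\end{Thmx}

We need the atoms to stay near the support of $g$. Put $\tau_Q=\min(\theta,1)\,r_Q$.

\begin{Prop}\label{local}
If $Q\in\qq$ and $g\in L^1(\Rd)$ is supported in $Q^*$, then
\[
\norm{g/\w}_{\HwQ}\leq C\norm g_{h^1_{\tau_Q}}.
\]
\end{Prop}

\begin{proof}
Tile $\Rd$ by translates of $Q^*$, and let $\pi$ fold $\Rd$ onto $\overline{Q^*}$ by reflections in the faces of the tiles. Thus $\pi$ is the identity on $Q^*$, is an isometry on each tile, and acts on each coordinate by a $1$-Lipschitz map. The operator $\Pi b(x)=\sum_{\pi(y)=x}b(y)$ preserves integrals and is a contraction on $L^1$. Applying it to Goldberg's decomposition gives $g=\Pi g=\sum_j\lambda_j\Pi b_j$. Counting the tiles that meet $R_j$, we get
\[
\norm{\Pi b_j}_\infty\leq(2+r_{R_j}/r_Q)^d\,|R_j|^{-1}.
\]

Let $b=(\Pi b_j)/\w$. If the side of $R_j$ is less than $\tau_Q$, then $b$ is supported in a translate of $R_j$ inside $Q^*$, $|b|\leq C|R_j|^{-1}$, and $\int b\,\w=0$. So $b$ is a bounded multiple of an $(\w,\qq)$-atom. Otherwise $|b|\leq C|Q|^{-1}\chi_{Q^*}$. In that case put $\beta=\int b\,\w\big/\int_Q\w$. Both $b-\beta\chi_Q$ and $\beta\chi_Q$ are bounded multiples of $(\w,\qq)$-atoms.
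\end{proof}

\section{Auxiliary estimates}\label{sec3}

The conditions (G), \eqref{D}, \eqref{K} play no role in this section. Let $\mathcal M$ denote the Hardy--Littlewood maximal operator.

\begin{Lem}\label{average}
Let $0<p<1$ and $\gamma=\frac d2\big(\frac1p-1\big)$. For $f\in L^1(\Rd)$ put $F=\big(\mathcal M((\Mm f)^p)\big)^{1/p}$. Then, for $x\in\Rd$, $0<s\leq r^2$ and measurable $h\geq0$,
\[
r^{-d}\int_{B(x,r)}|\Kk_sf|\,h\leq C_p\,(r^2/s)^\gamma\,\norm{P_s*h}_\infty\,F(x).
\]
\end{Lem}

\begin{proof}
Fix $x$ and $r$, and put
\[
g_s(y)=r^{-d}e^{-|x-y|/r}\,|\Kk_sf(y)|,\qquad J=\sup_{0<s\leq r^2}(s/r^2)^\gamma\norm{g_s}_1 .
\]
Note that $J\leq r^{-d}\norm f_1<\infty$. By \eqref{gauss} we have $|\Kk_sf|\leq P_{s/2}*|\Kk_{s/2}f|$. Also $e^{|z|/r}P_{s/2}(z)\leq2^{d/2}e\,P_s(z)$ for $s\leq r^2$. Hence
\begin{equation}\label{sub}
g_s\leq C\,P_s*g_{s/2}.
\end{equation}
In particular,
\[
\norm{g_s}_\infty\leq Cs^{-d/2}\norm{g_{s/2}}_1\leq Cs^{-d/2}(r^2/s)^\gamma J.
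\]
On the other hand, summation over dyadic annuli gives
\[
\int g_s^p\leq r^{-dp}\int e^{-p|x-y|/r}\,(\Mm f(y))^p\,dy\leq C_p\,r^{d(1-p)}F(x)^p.
\]
Since $(d/2+\gamma)(1-p)=\gamma$, the last two bounds yield
\[
\norm{g_s}_1\leq\norm{g_s}_\infty^{1-p}\int g_s^p\leq C_p\,(r^2/s)^\gamma J^{1-p}F(x)^p.
\]
Thus $J\leq C_pJ^{1-p}F(x)^p$, and so $J\leq C_pF(x)$. The lemma follows, because \eqref{sub} also gives $\int g_sh\leq C\norm{g_{s/2}}_1\norm{P_s*h}_\infty$.
\end{proof}

\begin{Lem}\label{product}
{\rm(a)} We have $\nabla\w\in L^2_{loc}(\Rd)$ and $\norm{P_s*|\nabla\w|}_\infty\leq Cs^{-1/2}$ for $s>0$.

{\rm(b)} If $v\in\operatorname{Dom}(\Ll)$ is bounded and $\psi\in C_c^\infty(\Rd)$ is real, then
\[
\int(\Ll v)\,\w\psi=\int v\,\big(W\w\psi-\w\Delta\psi-2\nabla\w\cdot\nabla\psi\big).
\]
\end{Lem}

\begin{proof}
(a) By \eqref{omega}, the functions $\w_n=\varphi_{1/n}*\w$ satisfy $0\leq\w_n\leq1$ and $\Delta\w_n\geq0$. Hence $2|\nabla\w_n|^2\leq\Delta(\w_n^2)$, and
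\[
2P_s*|\nabla\w_n|^2\leq(\Delta P_s)*\w_n^2\leq\norm{\Delta P_s}_1=C/s.
\]
It follows that $\nabla\w_n\to\nabla\w$ weakly in $L^2_{loc}$, and the same bound holds for $\w$. Now apply the Cauchy--Schwarz inequality.

(b) By (a), $\w\psi$ lies in the form domain of $\Ll$. So the left side equals
\[
\int\nabla v\cdot\nabla(\w\psi)+\int(V+W)\,v\,\w\psi.
\]
The product rule gives
\[
\nabla v\cdot\nabla(\w\psi)=\nabla\w\cdot\nabla(v\psi)+\nabla(v\w)\cdot\nabla\psi-2v\,\nabla\w\cdot\nabla\psi.
\]
The second term integrates to $-\int v\w\Delta\psi$. The first integrates to $-\int V\w\,v\psi$, since $\Delta\w=V\w$. Here $v\psi$ is an admissible test function: it has compact support, and its mollifications converge to it in $W^{1,2}$ and boundedly almost everywhere.
\end{proof}

\begin{Lem}\label{decay}
If $a$ is an $\w$-atom associated with a cube $R$, then
\[
\sum_{j=0}^\infty\big\|\Kk^V_{2^jd_R^2}\,a\big\|_1\leq C.
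\]
\end{Lem}

\begin{proof}
Put $v_t=\Kk^V_ta$ and $m(t)=\int|v_t|\,\w$. By \eqref{omega} and the symmetry of the kernel, $\int v_t\,\w=0$, the function $m$ is non-increasing, and $c\norm{v_t}_1\leq m(t)\leq1$.

Let $t\geq d_R^2$ and $s>0$. Put $B=B(c_R,\sqrt s)$ and $b=\chi_B/\int_B\w$. By \eqref{lower} there is a constant $\eta\in(0,1/2]$ such that $K^V_s(x,y)\geq\eta\,b(x)\w(y)$ for all $x\in\Rd$ and $y\in B$. The cancellation of $v_t$ gives
\[
v_{t+s}(x)=\int\big[K^V_s(x,y)-\eta\,b(x)\w(y)\big]\,v_t(y)\,dy.
\]
The integral of the modulus of the bracket against $\w(x)\,dx$ equals $(1-\eta)\w(y)$ for $y\in B$, and is at most $(1+\eta)\w(y)$ for all $y$. By \eqref{gauss}, $\int|y-c_R|^2|v_t(y)|\,dy\leq d_R^2+2dt$. Therefore, by Chebyshev's inequality,
\[
m(t+s)\leq(1-\eta)\,m(t)+\int_{B^c}|v_t|\leq(1-\eta)\,m(t)+Ct/s.
\]

Take $t_k=2^{k^2}d_R^2$, so that $t_{k+1}-t_k\geq4^kt_k$. Then $m(t_{k+1})\leq(1-\eta)m(t_k)+C4^{-k}$. Since $1-\eta\geq1/2$, iteration gives $m(t_k)\leq C(1-\eta)^k$. By monotonicity,
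\[
\sum_{j=0}^\infty m(2^jd_R^2)\leq\sum_{k=0}^\infty(2k+1)\,m(t_k)\leq C.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We shall use several times that
\begin{equation}\label{compare}
P_s\leq3^{d/2}P_t\qquad(s\leq t\leq3s).
\end{equation}

\noindent\textbf{First implication.} Let $f\in H^1(\Ll)$. In Lemma~\ref{average} take $p=d/(d+\delta)$, so that $\gamma=\delta/2$. Since $\mathcal M$ is bounded on $L^{1/p}$, we have $\norm F_1\leq C\norm{\Mm f}_1$. By (G) there are functions $0\leq\phi_Q\in C_c^\infty(Q^*)$ with $\sum_{Q\in\qq}\phi_Q=1$ and $|\nabla^k\phi_Q|\leq Cd_Q^{-k}$ for $k=0,1,2$. We claim that
\begin{equation}\label{key}
\abs{\varphi_r*(\phi_Q\,\w f)(x)}\leq CF(x)\qquad(Q\in\qq,\ x\in\Rd,\ 0<r<\tau_Q).
\end{equation}

The left side of \eqref{key} is $\abs{\int f\w\psi}$, where $\psi(y)=\phi_Q(y)\varphi_r(x-y)$. Clearly,
\[
|\psi|+r|\nabla\psi|+r^2|\Delta\psi|\leq Cr^{-d}\chi_{B(x,r)\cap Q^*}.
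\]
For $s>0$ the function $u_s=\Kk_sf$ belongs to $L^1\cap L^\infty$. By the spectral theorem, $u_s\in\operatorname{Dom}(\Ll)$ and $s\mapsto u_s$ is continuously differentiable in $L^2$, with derivative $-\Ll u_s$. Moreover, $\int u_s\w\psi\to\int f\w\psi$ as $s\to0$. This is clear for $f\in L^1\cap L^2$, and extends by density because the $\Kk_s$ are contractions on $L^1$. Hence Lemma~\ref{product}(b) gives
\begin{equation}\label{test}
\begin{split}
\abs{\int f\w\psi}&\leq\abs{\int u_{r^2}\,\w\psi}+\int_0^{r^2}\abs{\int(\Ll u_s)\,\w\psi}\,ds\\
&\leq Cr^{-d}\int_{B(x,r)}|u_{r^2}|+C\int_0^{r^2}\Big(r^{-d}\int_{B(x,r)}|u_s|\,h\Big)\,ds,
\end{split}
\end{equation}
where $h=r^{-2}+r^{-1}|\nabla\w|+W_Q$.

By \eqref{compare}, $P_s*W_Q\leq Cs^{-1}\int_s^{2s}P_t*W_Q\,dt$. Recall that $r\leq d_Q$ and $\delta\leq1/2$. So for $s\leq r^2$, Lemma~\ref{product}(a) and \eqref{K} give
\[
\norm{P_s*h}_\infty\leq\frac Cs\left(\frac s{r^2}+\frac{\sqrt s}r+\Big(\frac s{d_Q^2}\Big)^\delta\right)\leq\frac Cs\Big(\frac s{r^2}\Big)^\delta.
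\]
We apply Lemma~\ref{average} to both terms of \eqref{test}, with the weights $1$ and $h$ respectively, and obtain
\[
\abs{\int f\w\psi}\leq CF(x)\left(1+\int_0^{r^2}\Big(\frac s{r^2}\Big)^{\delta/2}\frac{ds}s\right)\leq CF(x).
\]
This proves \eqref{key}.

By the choice of $\tau_Q$, the left side of \eqref{key} vanishes for $x\notin Q^{**}$. Since $f=\sum_Q\phi_Qf$ in $L^1$, Proposition~\ref{local} and the bounded overlap give
\[
\norm f_{\HwQ}\leq C\sum_{Q\in\qq}\norm{\phi_Q\,\w f}_{h^1_{\tau_Q}}\leq C\sum_{Q\in\qq}\int_{Q^{**}}F\leq C\norm f_{H^1(\Ll)}.
\]

\medskip
\noindent\textbf{Second implication.} Each $\Kk_t$ has a bounded kernel, so $\Mm f\leq\sum_j|\lambda_j|\,\Mm a_j$ for an atomic sum $f=\sum_j\lambda_ja_j$. It therefore suffices to show that $\norm{\Mm a}_1\leq C$ for every $(\w,\qq)$-atom $a$. Let $R\subseteq Q^{**}$ be the cube of $a$, where $R=Q$ if $a=|Q|^{-1}\chi_Q$. Put $T_j=2^jd_R^2$.

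The size condition implies $|a|\leq CP_{T_0}(\cdot-c_R)$. Thus, by \eqref{gauss} and \eqref{compare},
\begin{align*}
|\Kk_ta|&\leq CP_{t+T_0}(\cdot-c_R)\leq CP_{3T_0}(\cdot-c_R)&&(0<t\leq2T_0),\\
|\Kk_ta|&\leq P_{t-T_j}*|\Kk_{T_j}a|\leq CP_{3T_j}*|\Kk_{T_j}a|&&(2T_j\leq t\leq4T_j).
\end{align*}
Consequently,
\begin{equation}\label{dyadic}
\norm{\Mm a}_1\leq C+C\sum_{j=0}^\infty\norm{\Kk_{T_j}a}_1.
\end{equation}

Consider first the terms with $T_j\geq d_Q^2$. For each $n\geq0$, at most one $T_j$ lies in $[2^nd_Q^2,2^{n+1}d_Q^2)$. For this $j$, \eqref{D} gives
\[
\norm{\Kk_{T_j}a}_1\leq\big\|\Kk^W_{2^nd_Q^2}|a|\big\|_1\leq C(1+n)^{-1-\varepsilon}.
\]
So these terms have a bounded sum.

Terms with $T_j<d_Q^2$ occur only when $a$ is an $\w$-atom. Let $y\in Q^{**}$ and $t\leq d_Q^2$. A path that starts at $y$ must move by at least $\theta r_Q$ to leave $Q^{***}$. By \eqref{FK}, Doob's maximal inequality and \eqref{K},
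\begin{align*}
\Kk^V_t\one(y)-\Kk_t\one(y)&\leq\EE_y\Big(1-e^{-\int_0^tW(X_s)\,ds}\Big)\\
&\leq\mathbb P_y\Big(\sup_{s\leq t}|X_s-y|\geq\theta r_Q\Big)+\int_0^tP_s*W_Q(y)\,ds\\
&\leq\frac{2dt}{(\theta r_Q)^2}+C\Big(\frac t{d_Q^2}\Big)^\delta\leq C\Big(\frac t{d_Q^2}\Big)^\delta.
\end{align*}
The kernel of $\Kk^V_t-\Kk_t$ is non-negative and symmetric, so $\norm{\Kk^V_ta-\Kk_ta}_1\leq C(t/d_Q^2)^\delta$. Together with Lemma~\ref{decay}, this yields
\[
\sum_{T_j<d_Q^2}\norm{\Kk_{T_j}a}_1\leq\sum_{j=0}^\infty\big\|\Kk^V_{T_j}a\big\|_1+C\sum_{T_j<d_Q^2}\Big(\frac{T_j}{d_Q^2}\Big)^\delta\leq C.
\]
Hence \eqref{dyadic} is bounded by a constant, and Theorem~\ref{main} is proved. \qed

\begin{Rem}\rm
The case $V=0$ of Theorem~\ref{main} is the result of \cite{DZ04} quoted above. The argument also reproves \eqref{DZ}. Take $W=0$ and $\delta=1/2$, and omit $\phi_Q$. Then \eqref{key} holds for all $r>0$, so $\w f$ belongs to the classical space $H^1(\Rd)$ and has a classical atomic decomposition. The converse follows from \eqref{dyadic} and Lemma~\ref{decay}.
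\end{Rem}

\section{Appendix}

We recall the standard proofs of \eqref{omega} and \eqref{lower}. Since $\int_0^\infty P_s(x)\,ds=c_d|x|^{2-d}$, condition \eqref{S} says that
\[
\kappa=\sup_{x\in\Rd}\int_0^\infty P_s*V(x)\,ds<\infty.
\]

\begin{proof}[Proof of \eqref{omega}]
By \eqref{FK}, $\Kk^V_t\one(x)$ decreases to $\w(x)=\EE_x\exp\big(-\int_0^\infty V(X_s)\,ds\big)$. Jensen's inequality gives $e^{-\kappa}\leq\w\leq1$. Letting $s\to\infty$ in $\Kk^V_t\Kk^V_s\one=\Kk^V_{t+s}\one$, we get $\Kk^V_t\w=\w$. Finally, let $t\to\infty$ in Duhamel's formula
\[
1-\Kk^V_t\one=\int_0^tP_s*\big(V\,\Kk^V_{t-s}\one\big)\,ds.
\]
By dominated convergence, $1-\w=\int_0^\infty P_s*(V\w)\,ds$. This is the Newtonian potential of $V\w$, so $\Delta\w=V\w$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
If $|x-y|\leq2\sqrt t$, then $P_t(x-y)\geq e^{-1}(4\pi t)^{-d/2}$. For each $s\in(0,t)$, one of $P_s$ and $P_{t-s}$ is bounded by $(2\pi t)^{-d/2}$. Hence
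\[
\EE^t_{x,y}\int_0^tV(X_s)\,ds=\int_0^t\int_\Rd\frac{P_s(x-z)\,V(z)\,P_{t-s}(z-y)}{P_t(x-y)}\,dz\,ds\leq C\kappa.
\]
Jensen's inequality in \eqref{FK} now gives $K^V_t(x,y)\geq e^{-C\kappa}P_t(x-y)\geq c\,t^{-d/2}$.
\end{proof}

\end{document}
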